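\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem*{main}{Theorem \ref{main}}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\theoremstyle{remark}
\newtheorem{rema}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\oo}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\title{Numerical vanishing theorems and degeneracy loci of nef bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Lefschetz theorem for the structure sheaf of the degeneracy loci of a quadratic form, in any corank, when $S^2E^*\otimes L$ is only nef. The range is given by numerical dimensions of line bundles on the Grassmann bundles of $E$. It is the dimension of the locus when the bundle is also big in Viehweg's sense. It is optimal, up to a double cover of the base, for every sum of globally generated line bundles.
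\end{abstract}

\maketitle

\section*{Introduction}

Consider an irreducible complex projective variety $X$ of dimension $n$, a vector bundle $E$ of rank $e$, a line bundle $L$, and a section $s$ of $V=S^2E^*\otimes L$. For $0\le k<e$, the minors of order $k+1$ of the quadratic form $s$ define a subscheme $D=D_k(E)$. Its expected dimension is $\rho=n-t(e-k)$, where $t(x)=x(x+1)/2$.

For $X$ smooth and $V$ ample, Fulton and Lazarsfeld \cite{FL} conjectured that $D$ is connected when $\rho\ge1$. Manivel \cite[\S3]{Man} asked whether, if $\dim D=\rho$, the map $H^q(X,\oo_X)\to H^q(D,\oo_D)$ is bijective for $q<\rho$ and injective for $q=\rho$. Chaput \cite[Th\'eor\`eme 3]{Ch} obtained this for $e-k\le4$, with $\rho-1$ in place of $\rho$.

For divisors, ampleness is not the natural hypothesis. By the Kawamata--Viehweg theorem, an effective nef divisor of numerical dimension $\nu$ satisfies such a Lefschetz theorem in the range $\nu-1$. Our aim is the corresponding result for degeneracy loci.

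Assume that $V$ is nef. If $M$ is a nef line bundle on a projective variety $S$, we write $\nu(M)$ for its numerical dimension and set $d(S,M)=\dim S-\nu(M)$. For $1\le l\le e$, let $G_l(E)$ be the bundle of $l$-dimensional subspaces of $E$, with tautological subbundle $U$. The line bundle
$$\LL_l=(\det U^*)^2\otimes L^l$$
is a quotient of the pull-back of $S^lV$, so it is nef. For a subvariety $S\subset G_l(E)$ dominating $X$, put
\begin{equation}\label{defc}
c(S)=\dim S-n+t(l)-lk=t(e-k)-t(e-k-l)-\operatorname{codim}S.
\end{equation}
We call such an $S$ \emph{relevant} if $c(S)>0$. For a nef line bundle $A$ on $X$, define
$$m(A)=n-\max\{c(S)+d(S,\LL_l\otimes A)\ :\ 1\le l\le e,\ S\subset G_l(E)\text{ relevant}\},$$
and let $m=m(\oo_X)$. These integers do not depend on $s$, and $m\le m(A)$.

\begin{main}
Suppose that $X$ has rational singularities and that $S^2E^*\otimes L$ is nef.
\begin{itemize}
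\item[(a)] If $\dim D=\rho$, then $H^q(X,\oo_X)\to H^q(D,\oo_D)$ is bijective for $q<m$ and injective for $q=m$. More generally, for $A$ nef, $H^q(X,A^{-1})\to H^q(D,A^{-1})$ is bijective for $q<m(A)$ and injective for $q=m(A)$.
\item[(b)] Whatever the dimension of $D$, the map $\gr^0_FH^q(X,\C)\to\gr^0_FH^q(D,\C)$, where $F$ is the Hodge filtration, is bijective for $q<m$ and injective for $q=m$. In particular, $D$ is nonempty if $m\ge0$ and connected if $m\ge1$.
\end{itemize}
\end{main}

The range $m$ can be computed in the basic cases (Proposition \ref{values}).
\begin{itemize}
\item One has $m=\rho$ if $V$ is nef and big in Viehweg's sense, that is, if some $S^NV\otimes H^{-1}$ with $H$ ample is generically generated by global sections. The two statements on ample bundles recalled above are special cases.
\item One has $m(A)=\rho$ if $A$ is big. Thus Kawamata--Viehweg vanishing passes from $X$ to a degeneracy locus of the expected dimension, even a nonreduced one.
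\item If $E^*=L_1\oplus\dots\oplus L_e$ and $M_J=\bigotimes_{a\in J}(L_a^2\otimes L)$, then
\begin{equation}\label{split}
m=\min_{|J|>k}\big(\nu(M_J)-t(|J|-k)\big).
\end{equation}
\end{itemize}
For globally generated line bundles, the value (\ref{split}) cannot be improved (Proposition \ref{sharp}). Conditions of this shape are familiar for complete intersections in toric varieties \cite{Kh}. We do not claim that $m$ is the exact range for every nef bundle; see Remark \ref{grass}.

Among the earlier results, which concern ample bundles, Tu \cite{Tu} proved connectedness for even $k$, and Harris and Tu \cite{HT} proved it for odd $k$ when $\rho\ge e-k$. The approach by vanishing theorems is due to Laytimi \cite{Lay}, who treated $e-k\le2$. Manivel \cite[Theorem F]{Man} reached the range $\rho$ under an additional positivity assumption on $L$. In the nef case, Theorem \ref{main} has no analogue for the whole of singular cohomology: blowing up a point outside $D$ preserves $m$ and destroys injectivity on $H^2$.

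As in \cite{Lay,Man,Ch}, we prove vanishing for the Schur powers in the resolution of $\oo_D$. We use Bott's theorem to find each of them in the cohomology of a single exterior power of an auxiliary bundle on a Grassmann bundle. We then apply a numerical form of Le Potier's theorem in which only subvarieties dominating the base are tested (Theorem \ref{lepotier}). It rests on a version with compact supports of a recent theorem of L.~Zhang \cite{Zh}, whose semiample case goes back to Esnault and Viehweg \cite{EV}. The dimension count on the Grassmann bundle is modelled on Tu's. Our auxiliary bundle is chosen so that the parity of $k$ plays no role and only relevant subvarieties occur.

Varieties are irreducible, subvarieties are closed, and pull-backs are usually omitted from the notation.

\section{Dolbeault cohomology of nef line bundles}

\subsection{Numerical dimension}

Recall that $\nu(M)$ is the largest $j$ such that $M^j\cdot H^{\dim S-j}>0$, with $H$ ample on $S$. It is unchanged by pull-back under a surjective morphism. Write $M\succeq M'$ if $M-M'$ is the sum of an effective divisor and a nef class. An intersection number of nef classes does not decrease when a factor $M'$ is replaced by a nef class $M\succeq M'$.

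\begin{lemm}\label{compare}
Let $g:T\to S$ be a surjective morphism of projective varieties, and let $M$ and $M'$ be nef on $T$ and $S$ respectively. Suppose that $M$ is big on the general fibre of $g$, and that $NM\succeq g^*M'$ for some $N>0$. Then $d(T,M)\le d(S,M')$.
\end{lemm}

\begin{proof}
Let $H$ be ample on $S$ and $d=d(S,M')$. By the projection formula,
$$M^{\dim T-\dim S}\cdot(g^*M')^{\dim S-d}\cdot(g^*H)^d>0.$$
Replace each factor $g^*M'$ by $NM$, and each factor $g^*H$ by a larger ample class. This gives $\nu(M)\ge\dim T-d$.
\end{proof}

The next statement is \cite[Lemma 2.1]{Zh}. We include a short proof.

\begin{lemm}\label{open}
Let $M$ be nef on a projective variety $T$. There is a dense open set $T^\circ\subset T$ such that $d(S,M)\le d(T,M)$ for every subvariety $S$ meeting $T^\circ$.
\end{lemm}

\begin{proof}
Let $d=d(T,M)$; we may assume $d<\dim T$. Take $d+1$ general sections of a very ample line bundle $H$. Let $T'$ be the closure of the graph of the resulting rational map to $\p^d$, and let $B$ be the pull-back of $\oo(1)$ to $T'$. The general fibre of $T'\to\p^d$ is an intersection of $d$ general members of $|H|$. Hence $M^{\dim T-d}\cdot B^d>0$, and $M+B$ is nef and big.

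By Kodaira's lemma, there is a dense open set $T^\circ$, over which $T'\to T$ is an isomorphism, such that $M+B$ is big on the strict transform $S'$ of every $S$ meeting $T^\circ$. Expand $(M+B)^{\dim S}\cdot S'>0$ and use $B^{d+1}=0$. We get $M^{\dim S-j}\cdot B^j\cdot S'>0$ for some $j\le d$, so $d(S,M)\le d$.
\end{proof}

\subsection{Vanishing with compact supports}

Let $P$ be a projective variety, $M$ a line bundle on $P$, and $Z\subset P$ a locally closed subset. Set
$$H^{p,q}_c(Z,M)=\HH^q\big(\overline Z,\ \underline\Omega^p_{\overline Z,\,\overline Z\setminus Z}\otimes M\big),$$
where $\underline\Omega^p_{\overline Z,\,\overline Z\setminus Z}$ is the $p$-th Du Bois complex of the pair. We use only the following two standard properties (\cite{DB}, \cite[\S3]{St}, \cite[\S7.3]{PS}).
\begin{itemize}
\item[(P1)] If $Z'\subset Z$ is open, the sequence $H_c^{p,q}(Z',M)\to H_c^{p,q}(Z,M)\to H_c^{p,q}(Z\setminus Z',M)$ is exact.
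\item[(P2)] If $Z$ is smooth, and $\widetilde Z\to P$ is a smooth projective compactification of $Z$ with simple normal crossing boundary $\Delta$, then
$$H_c^{p,q}(Z,M)=H^q\big(\widetilde Z,\Omega^p_{\widetilde Z}(\log\Delta)(-\Delta)\otimes M\big).$$
\end{itemize}
We also use the logarithmic Akizuki--Nakano theorem in the form given in \cite{AMPW}.
\begin{itemize}
\item[(P3)] The group in (P2) vanishes for $p+q>\dim Z$ if $M-\Delta'$ is ample on $\widetilde Z$ for some $\mathbb Q$-divisor $\Delta'$ supported on $\Delta$ with coefficients in $[0,1)$.
\end{itemize}

For closed $Z$, the following proposition is contained in \cite[Theorem 0.3]{Zh}, and we adapt the proof given there.

\begin{prop}\label{compact}
Let $M$ be nef. Suppose that $p+q>\dim S+d(S,M)$ for every subvariety $S\subset P$ of dimension at least $p$ whose generic point lies in $Z$. Then $H^{p,q}_c(Z,M)=0$.
\end{prop}

\begin{proof}
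We use induction on $z=\dim Z$, for all $P,M,p,q$ at once. By (P1) and induction, we may remove from $Z$ any closed subset of smaller dimension, and treat connected components separately. So let $Z$ be smooth and irreducible, and put $d=d(\overline Z,M)$. If $p>z$, the group is zero by (P2). Otherwise $p+q>z+d$ by hypothesis.

Suppose that $d=0$, so that $M$ is big on $\overline Z$. By Kodaira's lemma and resolution of singularities, after shrinking $Z$ we can choose $(\widetilde Z,\Delta)$ so that $M-\Delta'$ is ample for an effective $\mathbb Q$-divisor $\Delta'$ supported on $\Delta$. Since $M$ is nef, $M-\varepsilon\Delta'$ is ample for all rational $0<\varepsilon\le1$, and (P3) applies.

Suppose that $d>0$. By Lemma \ref{open}, we may assume that $d(S,M)\le d$ whenever the generic point of $S$ lies in $Z$. Choose $(\widetilde Z,\Delta)$ as in (P2), and a general very ample divisor $H$ on $\widetilde Z$. Write $\Omega_c^p=\Omega^p_{\widetilde Z}(\log\Delta)(-\Delta)$, and $\Omega^p_{c,H}$ for its analogue on $(H,\Delta\cap H)$. There are exact sequences
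\begin{gather*}
0\to\Omega_c^p\otimes M\to\Omega_c^p\otimes M(H)\to\Omega_c^p\otimes M(H)|_H\to0,\\
0\to\Omega_{c,H}^{p-1}\otimes M\to\Omega_c^p\otimes M(H)|_H\to\Omega_{c,H}^p\otimes M(H)\to0.
\end{gather*}
As $M(H)$ is ample and $p+q>z$, (P3) shows that $H_c^{p,q}(Z,M)$ is a quotient of $H_c^{p-1,q-1}(Z\cap H,M)$.

A component $S$ of $H$ has dimension $z-1$ and $d(S,M)=d-1$. Any other subvariety $S\subset H$ meeting $Z$ has dimension at most $z-2$ and $d(S,M)\le d$. In both cases
$$\dim S+d(S,M)\le z+d-2<(p-1)+(q-1),$$
and induction concludes the proof.
\end{proof}

\section{The Borel--Le Potier filtration and exterior powers}

Let $W$ be a vector bundle on a smooth projective variety $Y$ of dimension $y$. Let $\pi:G_1(W)\to Y$ be the bundle of lines in $W$, and $\oo(1)$ the dual of the tautological line bundle. For a subvariety $\Sigma\subset G_1(W)$ dominating $Y$, put $f(\Sigma)=\dim\Sigma-y+1$.

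\begin{theo}\label{lepotier}
Suppose that $W^*$ is nef, and let $A$ be a nef line bundle on $Y$. Let $w\ge1$ and $M=\oo(w)\otimes A$. Then $H^q(Y,\Lambda^wW\otimes A^{-1})=0$ provided that
$$q-w<y-f(\Sigma)-d(\Sigma,M)$$
for every subvariety $\Sigma\subset G_1(W)$ dominating $Y$ with $f(\Sigma)\ge w$.
\end{theo}

\begin{proof}
By noetherian induction, $G_1(W)$ is a finite union of sets $T_\alpha^\circ$, where the $T_\alpha$ are subvarieties and $T_\alpha^\circ\subset T_\alpha$ is given by Lemma \ref{open}. Let $Y^\circ$ be the complement of the images of those $T_\alpha$ which do not dominate $Y$, and let $Z=\pi^{-1}(Y^\circ)$. Set $p=y+w-1$.

Let $S$ be a subvariety of dimension at least $p$ meeting $Z$. Its generic point lies in some $T_\alpha^\circ$. Then $\Sigma=T_\alpha$ dominates $Y$, satisfies $f(\Sigma)\ge w$, and
$$\dim S+d(S,M)\le y+f(\Sigma)-1+d(\Sigma,M)<p+(y-q).$$
Proposition \ref{compact} gives $H_c^{p,y-q}(Z,M)=0$.

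We compute this group as in Le Potier's theorem (compare \cite[Lemma D]{Man}). Let $Y'\to Y$ be a smooth projective compactification of $Y^\circ$ with simple normal crossing boundary $\Delta$, and let $P'=G_1(W)\times_YY'$. By (P2), the group is the cohomology in degree $y-q$ of
$$\Omega^p_{P'}(\log\pi^{-1}\Delta)(-\pi^{-1}\Delta)\otimes\oo(w)\otimes A.$$
This bundle has a filtration with quotients
$$\pi^*\big(\Omega^a_{Y'}(\log\Delta)(-\Delta)\otimes A\big)\otimes\Omega^{p-a}_{P'/Y'}(w),\qquad 0\le a\le y.$$
By Bott's formula, $R\pi_*\Omega^b_{P'/Y'}(w)$ is zero for $b\ge w$, and is $\Lambda^wW^*$ for $b=w-1$. So only $a=y$ contributes. Since $\Omega^y_{Y'}(\log\Delta)(-\Delta)=\omega_{Y'}$, the boundary disappears:
$$H_c^{p,y-q}(Z,M)=H^{y-q}(Y',\omega_{Y'}\otimes\Lambda^wW^*\otimes A).$$
The right-hand side is dual to $H^q(Y',\Lambda^wW\otimes A^{-1})=H^q(Y,\Lambda^wW\otimes A^{-1})$.
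\end{proof}

\section{A vanishing theorem for the syzygies of a degeneracy locus}

We return to the notation of the introduction, and define vector bundles $R_i$ on $X$. Let $R_0=\oo_X$. If $k=0$, let $R_i=\Lambda^iV^*$. If $k\ge1$ and $i\ge1$, let
$$R_i=\bigoplus_\lambda S_\lambda E\otimes L^{-|\lambda|/2}.$$
The sum is over the partitions
\begin{equation}\label{lambda}
\lambda=(r+\mu_1,\dots,r+\mu_r,\ \underbrace{r,\dots,r}_{k-1},\ \mu_1^*,\mu_2^*,\dots),\qquad |\mu|+t(r-1)=i,
\end{equation}
where $r\ge2$ is even, $\mu$ has at most $r$ parts, and $\mu^*$ is its conjugate. These are the $(k-1)$-symmetric partitions of \cite{Ch}.

\begin{theo}\label{schur}
Suppose that $X$ has rational singularities and that $V$ and $A$ are nef. Then
$$H^q(X,R_i\otimes A^{-1})=0\quad\text{for } i\ge1\text{ and } q<m(A)+i.$$
\end{theo}

The proof occupies the rest of this section. Note first that $m(A)$ is unchanged by a generically finite surjective base change $X'\to X$. Indeed, a subvariety of $G_l(E)\times_XX'$ dominating $X'$ is generically finite over its image in $G_l(E)$, and every subvariety dominating $X$ is such an image.

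Take for $X'$ a smooth Bloch--Gieseker cover \cite[Theorem 4.1.10]{Laz} of a resolution of $X$, on which $L$ has a square root. As $X$ has rational singularities, the cohomology of a vector bundle on $X$ injects into that of its pull-back to $X'$. Replacing $E$ by $E\otimes L^{-1/2}$, we may therefore assume in this section that \emph{$X$ is smooth and $L$ is trivial}. Then $S^2E^*$ is nef, and hence so is $E^*$.

\subsection{An auxiliary bundle}

Leaving aside the case $k=1$ for the moment, put
$$(h,j)=(0,0)\ \text{ if }k=0,\qquad (h,j)=(k-1,k-2)\ \text{ if }k\ge2.$$
In both cases $k+j=2h$. Let $Y=G_{e-h}(E)$, of dimension $y=n+h(e-h)$. Let $K\subset E$ be its tautological subbundle, and
$$W=S^2K\oplus K^{\oplus j}.$$
The bundle $W^*$ is nef. Fix $w\ge1$, and let $M=\oo(w)\otimes A$ on $G_1(W)$.

\begin{lemm}\label{count}
For every subvariety $\Sigma\subset G_1(W)$ dominating $Y$, there are an integer $l\ge1$ and a subvariety $S\subset G_l(E)$ dominating $X$ such that
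\begin{itemize}
\item[(i)] $f(\Sigma)\le c(S)+lh$;
\item[(ii)] $d(\Sigma,M)\le d(S,\LL_l\otimes A)+h(e-h-l)$;
\item[(iii)] $\dim S\ge n+lh$.
\end{itemize}
\end{lemm}

\begin{proof}
Let $\Sigma_1$ be the image of $\Sigma$ in $G_1(S^2E\oplus E^{\oplus j})$. The line bundle $M$ is pulled back from $\Sigma_1$. Define the \emph{support} of a vector $(\xi,v_1,\dots,v_j)\in S^2E_x\oplus E_x^{\oplus j}$ as the smallest subspace $U\subset E_x$ such that the vector lies in $S^2U\oplus U^{\oplus j}$. It is spanned by the $v_a$ and the image of $\xi:E_x^*\to E_x$. Let $l$ be its dimension at a general point of $\Sigma_1$. Taking supports gives a rational map $\Sigma_1\dashrightarrow G_l(E)$. Let $T$ be the closure of its graph, and $S$ the image of $T$ in $G_l(E)$.

The subspaces $K$ of codimension $h$ containing a given $U$ form a Grassmannian of dimension $h(e-h-l)$. Hence
\begin{equation}\label{dims}
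\dim\Sigma\le\dim\Sigma_1+h(e-h-l),\qquad \dim\Sigma_1\le\dim S+t(l)+jl-1.
\end{equation}
It follows that $f(\Sigma)\le\dim S-n+t(l)+jl-hl=c(S)+l(k+j-h)$, which is (i). The variety of pairs $U\subset K$ with $U\in S$ dominates $Y$, so $\dim S+h(e-h-l)\ge y$. This is (iii).

For (ii), take a general point $[\xi,v_1,\dots,v_j]$ of $T$, with support $U$. The $v_a$ span $U/\operatorname{im}\xi$. So there are constants $\gamma_a$ such that the quadratic form $\sum\gamma_av_a^2$ on $U^*$ is nondegenerate on $\ker\xi$. After multiplying the $\gamma_a$ by a small nonzero scalar, $\xi+\sum\gamma_av_a^2$ is nondegenerate on $U^*$. With these constants fixed, the polynomial map
$$S^2U\oplus U^{\oplus j}\to(\det U)^2,\qquad(\xi,v)\mapsto\det\Big(\xi+\sum\gamma_av_a^2\Big)$$
is $GL(U)$-equivariant, and so are its homogeneous components. One of them, of degree $N>0$, is nonzero at our point. It defines a nonzero map $\oo(-N)\to(\det U)^2$ on $T$. Thus $\oo(N)\otimes\LL_l^{-1}$ is effective on $T$, and $NM\succeq\LL_l\otimes A$.

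The general fibre of $T\to S$ embeds in a fibre of $G_1(S^2E\oplus E^{\oplus j})\to X$, where $M$ is ample. Lemma \ref{compare} gives $d(\Sigma_1,M)=d(T,M)\le d(S,\LL_l\otimes A)$. Since $M$ has the same numerical dimension on $\Sigma$ and on $\Sigma_1$, the first inequality of (\ref{dims}) gives (ii).
\end{proof}

\begin{prop}\label{auxiliary}
If $w>h$, then $H^q(Y,\Lambda^wW\otimes A^{-1})=0$ for $q<m(A)+w$.
\end{prop}

\begin{proof}
Let $\Sigma$ dominate $Y$, with $f(\Sigma)\ge w$, and take $l$ and $S$ from Lemma \ref{count}. We check that $S$ is relevant. If $k=0$ or $l=1$, then (i) gives $c(S)\ge w-h>0$. If $k\ge2$ and $l\ge2$, then (iii) gives
$$c(S)\ge l(k-1)+t(l)-lk=t(l-1)>0.$$
Adding (i) and (ii), we obtain
$$y-f(\Sigma)-d(\Sigma,M)\ge n-c(S)-d(S,\LL_l\otimes A)\ge m(A).$$
Now apply Theorem \ref{lepotier}.
\end{proof}

\subsection{Proof of Theorem \ref{schur}}

\emph{The case $k=0$.} Here $Y=X$ and $R_i=\Lambda^iW$, so the theorem is Proposition \ref{auxiliary}.

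\medskip
\emph{The case $k\ge2$.} Let $\lambda$ be as in (\ref{lambda}). We may assume that it has at most $e$ parts. For $a\ge1$ put
$$\beta(a)=(r+\mu_1+a,\dots,r+\mu_r+a,\ \mu_1^*,\mu_2^*,\dots).$$
This partition has at most $e-h$ parts.

The module $\Lambda^b(S^2K)$ is the sum of the $S_\beta K$, where $\beta$ runs over the partitions of $2b$ with Frobenius notation $(a_1+1,a_2+1,\dots\,|\,a_1,a_2,\dots)$ \cite[Proposition 2.3.9]{We}. The partition $\beta(1)$ is of this form, and its weight is $r^2+r+2|\mu|=2(i+r)$. So $S_{\beta(1)}K$ is a summand of $\Lambda^{i+r}(S^2K)$. Next, $S_{\beta(h)}K$ is the summand of highest weight of $S_{\beta(1)}K\otimes(\Lambda^rK)^{\otimes(h-1)}$. Since $j=h-1$, we conclude that
$$S_{\beta(h)}K\ \text{ is a direct summand of }\ \Lambda^{w}W,\qquad w=i+rh>h.$$

Now apply Bott's theorem \cite[Corollary 4.1.9]{We} to $Y\to X$ and the weight $(0^h,\beta(h))$. Moving the first $r$ entries of $\beta(h)$ past the $h$ zeros takes $rh$ exchanges. It lowers each of these entries by $h$ and raises each zero by $r$, so the result is $\lambda$. The only nonzero direct image of $S_{\beta(h)}K$ is therefore $S_\lambda E$, in degree $rh$.

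Hence $H^q(X,S_\lambda E\otimes A^{-1})$ is a summand of $H^{q+rh}(Y,\Lambda^wW\otimes A^{-1})$. By Proposition \ref{auxiliary}, it vanishes if $q+rh<m(A)+w$, that is, if $q<m(A)+i$.

\medskip
\emph{The case $k=1$.} We add a summand of rank one to $E$, a device used in \cite{HT} and \cite{Ch}. Let $E'=E\oplus\oo_X$ and $k'=2$, and mark with a prime the objects attached to $(E',k')$. For given $r$ and $\mu$, the partition $\lambda$ is obtained from $\lambda'$ by deleting one part. By the branching rule, $S_\lambda E$ is a summand of $S_{\lambda'}E'$, and the index $i$ is the same. As $E'^*$ is nef, the previous case reduces us to the following lemma.

\begin{lemm}
One has $m'(A)\ge m(A)$.
\end{lemm}

\begin{proof}
Let $S'\subset G_l(E')$ be relevant. It suffices to find a subvariety $S$ of a Grassmann bundle of $E$, dominating $X$, for which both $c$ and $d$ are at least as large as for $S'$.

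Suppose that every $U'\in S'$ contains the trivial summand. Then $l\ge2$, since otherwise $c'(S')=-1$. The map $U'\mapsto U'\cap E$ identifies $S'$ with a subvariety $S\subset G_{l-1}(E)$, and $\LL'_l$ with $\LL_{l-1}$. So $d$ is unchanged, and (\ref{defc}) gives $c(S)=c'(S')+1$.

Otherwise, projection to $E$ defines a rational map $S'\dashrightarrow G_l(E)$. Let $T$ be the closure of its graph, and $S$ the image of $T$. The subspaces $U'$ projecting onto a given $U$ are graphs of linear forms on $U$. Thus $\dim S'\le\dim S+l$, and $c'(S')\le c(S)$. On $T$ there is a nonzero map $\det U'\to\det U$, so $\LL'_l\otimes A\succeq\LL_l\otimes A$. Moreover, $\LL'_l\otimes A$ is ample on the fibres of $T\to S$. Lemma \ref{compare} gives $d(S',\LL'_l\otimes A)\le d(S,\LL_l\otimes A)$.
\end{proof}

This completes the proof of Theorem \ref{schur}.

\section{Topological results in arbitrary corank}

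\subsection{The Lefschetz theorem}

\begin{theo}\label{main}
Suppose that $X$ has rational singularities and that $V$ and $A$ are nef.
\begin{itemize}
\item[(a)] If $\dim D=\rho$, then $H^q(X,A^{-1})\to H^q(D,A^{-1})$ is bijective for $q<m(A)$ and injective for $q=m(A)$.
\item[(b)] Whatever the dimension of $D$, the map $\gr_F^0H^q(X,\C)\to\gr_F^0H^q(D,\C)$ is bijective for $q<m$ and injective for $q=m$. In particular, $D$ is nonempty if $m\ge0$ and connected if $m\ge1$.
\end{itemize}
\end{theo}

\begin{proof}
The coordinate ring of the variety of symmetric matrices of rank at most $k$ has a graded $GL_e$-equivariant free resolution of length $t(e-k)$. For $k=0$ it is the Koszul complex, and for $k\ge1$ its terms are given by (\ref{lambda}) (\cite[Theorem 3.19]{JPW}, \cite[\S6.3]{We}). Evaluating it on $s$ gives a complex
$$R=[\,\cdots\to R_2\to R_1\to R_0=\oo_X\,]$$
with $R_i$ in degree $-i$. This complex is exact outside $D$, and $\mathcal H^0(R)=\oo_D$. By Theorem \ref{schur}, $\HH^q(X,(R/R_0)\otimes A^{-1})=0$ for $q<m(A)$. Therefore
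\begin{equation}\label{derived}
H^q(X,A^{-1})\to\HH^q(X,R\otimes A^{-1})
\end{equation}
is bijective for $q<m(A)$ and injective for $q=m(A)$.

Rational singularities are Cohen--Macaulay. So if $\dim D=\rho$, then $R$ is a resolution of $\oo_D$ by generic perfection \cite[Theorem 3.5]{BV}. This proves (a).

For (b), take $A=\oo_X$ and work in the analytic topology. Rational singularities are Du Bois \cite{Ko}, so $H^q(X,\oo_X)=\gr_F^0H^q(X,\C)$. Since $R$ is exact outside $D$, the morphism $\C_X\to\oo_X\to R$ factors through $\C_D$ in the derived category. We obtain maps
$$H^q(X,\C)\to H^q(D,\C)\to\HH^q(X,R)\to H^q(D,\oo_D)\to\gr_F^0H^q(D,\C).$$
The composite of the last three is the canonical surjection \cite{DB}. Thus $\HH^q(X,R)$ surjects onto $\gr_F^0H^q(D,\C)$, and (\ref{derived}) gives surjectivity in (b) for $q<m$.

Now let $q\le m$, and let $\alpha\in H^q(X,\oo_X)$ map to zero in $\gr_F^0H^q(D,\C)$. The functor $\gr_F^0$ is exact on mixed Hodge structures. So $\alpha$ lifts to a class in $H^q(X,\C)$ that vanishes in $H^q(D,\C)$. Then $\alpha$ maps to zero in $\HH^q(X,R)$, and $\alpha=0$ by the injectivity of (\ref{derived}). The last assertion of (b) is the case $q=0$.
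\end{proof}

\subsection{Value and optimality of the range}

\begin{prop}\label{values}
Let $V$ and $A$ be nef.
\begin{itemize}
\item[(i)] One has $\nu(A)-t(e-k)\le m(A)\le\rho$.
\item[(ii)] If $H$ is a nef line bundle and $S^NV\otimes H^{-1}$ is generically generated by global sections for some $N\ge1$, then $m\ge\nu(H)-t(e-k)$.
\item[(iii)] If $E^*=L_1\oplus\dots\oplus L_e$, then $m$ is given by (\ref{split}).
\end{itemize}
\end{prop}

\begin{proof}
By (\ref{defc}), $c(S)\le t(e-k)$, with equality for $S=G_{e-k}(E)$. In particular $m(A)\le\rho$. All the lower bounds come from Lemma \ref{compare} applied to $S\to X$; note that $\LL_l$ is ample on the fibres.

For (i), use $\LL_l\otimes A\succeq A$. For (ii), $\LL_l^N$ is a quotient of $S^{Nl}V$, hence of $(S^NV)^{\otimes l}$. So $\LL_l^N\otimes H^{-l}$ is effective on every $S$ dominating $X$, and $d(S,\LL_l)\le n-\nu(H)$.

For (iii), write $E_J=\bigoplus_{a\in J}L_a^{-1}$. Given a relevant $S\subset G_l(E)$, let $J$ be the smallest set with $S\subset G_l(E_J)$. Then
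$$0<c(S)\le l(|J|-k)-t(l-1)=t(|J|-k)-t(|J|-k-l).$$
Hence $|J|>k$ and $c(S)\le t(|J|-k)$. Each Pl\"ucker coordinate $\det U\to\det E_I$ that is nonzero on $S$ gives $\LL_l\succeq M_I$ on $S$, and these sets $I$ cover $J$. So a multiple of $\LL_l$ is $\succeq M_J$, and $d(S,\LL_l)\le n-\nu(M_J)$. This proves the inequality $\ge$ in (\ref{split}).

Conversely, let $|J|>k$, $l=|J|-k$ and $S=G_l(E_J)$, so that $c(S)=t(|J|-k)$. The push-forward to $X$ of $c_1(\LL_l)^N$ is a homogeneous polynomial of degree $N-\dim S+n$ in the nef classes $L_a^2\otimes L$, $a\in J$. Let $H$ be ample on $X$. If this degree exceeds $\nu(M_J)$, each monomial has zero intersection with the complementary power of $H$. Since $\LL_l\otimes H$ is ample on $S$, we get $d(S,\LL_l)\ge n-\nu(M_J)$.
\end{proof}

\begin{prop}\label{sharp}
Let $X$ be smooth, $L$ trivial, and $E^*$ any sum of globally generated line bundles $L_a$. Suppose that $m\ge0$ and that $s$ is general. There is a smooth double cover $X'\to X$ with the following properties: the value of $m$ is unchanged, the degeneracy locus $D'\subset X'$ has dimension $\rho$, and $H^m(X',\oo_{X'})\to H^m(D',\oo_{D'})$ is not surjective.
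\end{prop}

\begin{proof}
Choose $J$ attaining the minimum in (\ref{split}). Let $\varphi:X\to X_0$ be the Stein factorization of the morphism defined by the $L_a$, $a\in J$. Then
$$\dim X_0=\nu(M_J)=m+t(|J|-k)>m.$$
The bundle $E_J$ and the restriction of $s$ to it come from $X_0$, and $M_J$ comes from an ample line bundle on $X_0$. As $s$ is general, the $k$-th degeneracy locus of this restriction has dimension at most $m$ in $X_0$. It contains $\varphi(D)$.

By Theorem \ref{main}(b), $D$ is nonempty. As $s$ is general, $D$ is normal and Cohen--Macaulay of pure dimension $\rho$. Let $D_1$ be a connected component of $D$, and $b=\dim\varphi(D_1)\le m$. Duality on a general fibre shows that $R^{\rho-b}\varphi_*\omega_{D_1}\ne0$. For $A=M_J^N$ with $N\gg0$, Serre duality and Serre vanishing give
$$H^b(D_1,A^{-1})^*=H^0(X_0,R^{\rho-b}\varphi_*\omega_{D_1}\otimes A)\ne0.$$
On the other hand, $H^b(X,A^{-1})=0$ by the Kawamata--Viehweg theorem, because $b<\nu(A)$. Since $m(A)\ge m$, Theorem \ref{main}(a) forces $b=m$.

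Let $X'$ be the double cover branched along a general member of $|A^2|$. Its structure sheaf pushes forward to $\oo_X\oplus A^{-1}$. So the map $H^m(X,A^{-1})\to H^m(D,A^{-1})$, which is not surjective, is a direct summand of the restriction map on $X'$.
\end{proof}

\begin{rema}\label{grass}
Let $X$ be the Grassmannian of $e$-planes in $\C^N$, with $N\ge2e$. Let $E$ be the tautological subbundle and $L$ trivial. Then $\LL_l$ comes from an ample line bundle on the Grassmannian of $l$-planes in $\C^N$, and $G_l(E)$ has relative dimension $(e-l)(N-e)$ over it. One finds $m=N-2e+k$.

For $k=0$, $N=2e$ and $s$ nondegenerate on $\C^N$, we get $m=0$. Here $D$ consists of the two families of maximal isotropic subspaces, so it is disconnected although $\rho=t(e-1)$ is large. The range is thus optimal for this nonsplit bundle too. For $k=e-1\ge1$, however, $D$ is an ample divisor and the true range $\rho$ exceeds $m$. So $m$ is not the exact range for every nef bundle.
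\end{rema}

\begin{rema}
The dimension hypothesis in Theorem \ref{main}(a) is necessary, even when $V$ is ample. On $\p^4$, take $E=\oo^2$, $L=\oo(2)$, $k=0$, and the form with coefficients $x_1^2$, $x_2^2$, $x_1x_3+x_2x_4$. Then $m=\rho=1$ and $\dim D=2$. In the chart $x_0=1$, the function $x_1x_2$ is nonzero on $D$ and is killed by $x_1,\dots,x_4$. It extends by zero to a nonconstant global section of $\oo_D$.
\end{rema}

\begin{thebibliography}{AMPW}

\bibitem[AMPW]{AMPW} D. Arapura, K. Matsuki, D. Patel, J. W{\l}odarczyk, \emph{A Kawamata--Viehweg type formulation of the logarithmic Akizuki--Nakano vanishing theorem}, Math. Z. 303 (2023).

\bibitem[BV]{BV} W. Bruns, U. Vetter, \emph{Determinantal rings}, Lecture Notes in Math. 1327, Springer, 1988.

\bibitem[Ch]{Ch} P.-E. Chaput, \emph{Th\'eor\`emes d'annulation et lieux de d\'eg\'en\'erescence en petit corang}, Doc. Math. 9 (2004).

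\bibitem[DB]{DB} Ph. Du Bois, \emph{Complexe de de Rham filtr\'e d'une vari\'et\'e singuli\`ere}, Bull. Soc. Math. France 109 (1981), 41--81.

\bibitem[EV]{EV} H. Esnault, E. Viehweg, \emph{Vanishing and non vanishing theorems}, Ast\'erisque 179--180 (1989), 97--112.

\bibitem[FL]{FL} W. Fulton, R. Lazarsfeld, \emph{Positive polynomials for ample vector bundles}, Ann. of Math. 118 (1983), 35--60.

\bibitem[HT]{HT} J. Harris, L. Tu, \emph{The connectedness of symmetric degeneracy loci: odd ranks}, Banach Center Publ. 26, Part 2 (1990), 249--256.

\bibitem[JPW]{JPW} T. J\'ozefiak, P. Pragacz, J. Weyman, \emph{Resolutions of determinantal varieties and tensor complexes associated with symmetric and antisymmetric matrices}, Ast\'erisque 87--88 (1981), 109--189.

\bibitem[Kh]{Kh} A. Khovanskii, \emph{Newton polyhedra and the genus of complete intersections}, Funct. Anal. Appl. 12 (1978), 38--46.

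\bibitem[Ko]{Ko} S. Kov\'acs, \emph{Rational, log canonical, Du Bois singularities: on the conjectures of Koll\'ar and Steenbrink}, Compositio Math. 118 (1999), 123--133.

\bibitem[Lay]{Lay} F. Laytimi, \emph{On degeneracy loci}, Internat. J. Math. 7 (1996), 745--754.

\bibitem[Laz]{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Springer, 2004.

\bibitem[Man]{Man} L. Manivel, \emph{Vanishing theorems for ample vector bundles}, Invent. Math. 127 (1997), 401--416; numbering as in arXiv:alg-geom/9603012.

\bibitem[PS]{PS} C. Peters, J. Steenbrink, \emph{Mixed Hodge structures}, Springer, 2008.

\bibitem[St]{St} J. Steenbrink, \emph{Vanishing theorems on singular spaces}, Ast\'erisque 130 (1985), 330--341.

\bibitem[Tu]{Tu} L. Tu, \emph{The connectedness of symmetric and skew-symmetric degeneracy loci: even ranks}, Trans. Amer. Math. Soc. 313 (1989), 381--392.

\bibitem[We]{We} J. Weyman, \emph{Cohomology of vector bundles and syzygies}, Cambridge Tracts in Math. 149, 2003.

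\bibitem[Zh]{Zh} L. Zhang, \emph{A numerical vanishing theorem for nef vector bundles}, arXiv:2612.28740.

\end{thebibliography}

\end{document}
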